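\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem*{Not}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of decay for dissipative hyperbolic equations]
{A short proof of the decay estimates for hyperbolic equations with one or two dissipative lower order terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of D'Abbicco's decay estimates for $Q(\partial_t,\partial_x)u=0$, where $Q$ is a sum of two or three homogeneous operators of consecutive orders with strictly interlacing symbols. The proof uses no information on the roots of $Q(\lambda,i\xi)$ for $\xi\neq0$. A classical energy identity shows that each Fourier mode is bounded. Since strict interlacing is an open condition, the same identity applies to the mode multiplied by a slowly growing exponential, and so the mode decays. Both operators and all frequencies are covered at once. The asymptotic profile of the solution is recovered as a consequence.
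\end{abstract}

\keywords{interlacing polynomials, higher order hyperbolic equations, energy method, decay estimates}
\subjclass[2020]{35L25, 35L30, 35B40}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the long time behavior of the solution to
\begin{equation}\label{eq:CP}
\begin{cases}
Q(\partial_t,\partial_x)u=0, & t\geq0,\ x\in\R^n,\\
\partial_t^ju(0,x)=u_j(x), & j=0,\ldots,m-1,
\end{cases}
\end{equation}
where $m\geq3$ and $Q$ is either $Q_1=P_m+P_{m-1}$ or $Q_2=P_m+P_{m-1}+P_{m-2}$. Each $P_h$ is homogeneous of order $h$ and has constant coefficients. To handle the two operators together, we write
\[
Q=\sum_{h=N}^mP_h,\qquad N=m-1\ \text{ if } Q=Q_1,\qquad N=m-2\ \text{ if } Q=Q_2.
\]
The coefficient $c_h$ of $\partial_t^h$ in $P_h$ is assumed to be positive, and $c_m=1$. Our aim is a simpler proof of the main theorem of D'Abbicco \cite[Theorem~1]{DA}, which is Theorem~\ref{thm:decay} below. We also recover his description of the asymptotic profile (Theorem~\ref{thm:asymp}).

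\begin{definition}\label{def:chain}
Two real polynomials of degrees $h$ and $h-1$ \emph{strictly interlace} if their roots, $a_j$ and $b_j$ respectively, are real and satisfy
\[ a_1<b_1<a_2<\cdots<b_{h-1}<a_h. \]
A \emph{chain} is a tuple $(p_N,\ldots,p_m)$ of real polynomials with positive leading coefficients, such that $\deg p_h=h$ and consecutive members strictly interlace.
\end{definition}

\begin{hypothesis}\label{hyp}
For each $\xi'\in S^{n-1}$, the polynomials $p_h(z)=P_h(z,\xi')$, $N\leq h\leq m$, form a chain.
\end{hypothesis}

In other words, the operators $P_h$ are strictly hyperbolic and consecutive symbols strictly interlace, exactly as in \cite[Theorem~1]{DA}. Throughout, we put
\[ j_*=\min\{j,N-1\}. \]

\begin{theorem}[D'Abbicco]\label{thm:decay}
Let Hypothesis~\ref{hyp} hold. Let $s_0\geq m-1$, $q\in[1,2]$, and $u_j\in H^{s_0-j}\cap L^q$ for $0\leq j\leq m-1$. Take an integer $k\geq0$ and a real $s\geq0$ such that $k+s\leq s_0$ and
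\begin{equation}\label{eq:range}
k+s\geq N-1\quad\text{if } q=2,\qquad n\Big(\frac1q-\frac12\Big)+k+s>N-1\quad\text{if } q<2.
\end{equation}
Then, for all $t\geq0$ and with $C$ independent of the data, the solution to \eqref{eq:CP} satisfies
\begin{equation}\label{eq:decay}
\|\partial_t^ku(t,\cdot)\|_{\dot H^s}\leq C\sum_{j=0}^{m-1}(1+t)^{-\frac n2\left(\frac1q-\frac12\right)-\frac{k+s-j_*}2}\big(\|u_j\|_{L^q}+\|u_j\|_{H^{k+s-j}}\big).
\end{equation}
\end{theorem}

The choices $N=m-1$ and $N=m-2$ give the two estimates of \cite[Theorem~1]{DA}, with the same rates, norms and ranges of parameters.

The proof in \cite{DA} goes through the roots of $Q(\lambda,i\xi)$. They are placed in the left half-plane by stability criteria based on the Hermite--Biehler theorem, and are expanded as $\xi\to0$ and as $|\xi|\to\infty$. Then $\hat u$ is expressed through the roots, whose differences and symmetric functions are estimated. This expression must be modified when roots collide, which may happen at intermediate frequencies, and also at $\xi=0$ if $c_{m-1}^2=4c_{m-2}$.

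Our proof of Theorem~\ref{thm:decay} needs none of these steps. We start from the classical fact that an equation built from a chain has a nonincreasing energy, and we make two observations.
\begin{itemize}
\item If $\delta=\eps\min\{1,|\xi|^2\}$ with $\eps$ small, then the equation for $e^{\delta t}\hat u$ is again built from a chain. Thus boundedness of the energy already implies its decay.
\item At low frequencies, this estimate falls short of \eqref{eq:decay} by some powers of $|\xi|$. They are gained by applying the same estimate to $g(\partial_t)^{k+1}\partial_t^k\hat u$, where $g(\lambda)=\lambda^{-N}Q(\lambda,0)$.
\end{itemize}

\begin{remark}
For the damped wave equation, estimates of the form \eqref{eq:decay} are due to Matsumura \cite{Ma}. D'Abbicco and Jannelli \cite{DJ16,DJ17} obtained them at any order when the lower order symbols are positive multiples of $\lambda$-derivatives of $P_m(\lambda,\xi)$. The paper \cite{DA} also contains weaker estimates for symbols which interlace non-strictly (Theorem~2 and \S5 there). Those are separate results, which we do not treat.
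\end{remark}

The energy attached to a pair of interlacing polynomials goes back to Leray and G\aa rding \cite{Le,Ga}. Its expression as a sum of squares, which we use, may be found in \cite[\S\S1--2]{Ni}. Estimates which are uniform in a parameter multiplying the highest derivatives, the role played here by $|\xi|$, were studied by Volevich with Dzhavadov and Radkevich \cite{VD,VR}. Leray's method is applied to symbols without zeros in a strip in \cite{VS}. We therefore regard Lemma~\ref{lem:bounded} as known, but we include its proof.

The usual way from a nonincreasing energy to decay is to add correcting terms to the energy, as in \cite{SK,BZ} for first order systems. For the Moore--Gibson--Thompson equation, Pellicer and Said-Houari \cite{PS} construct such a Lyapunov functional, and then turn to eigenvalue expansions to estimate the solution itself. The two observations above replace these two steps. Both have familiar ancestors for the damped wave equation, namely the auxiliary unknowns $u_t+\eps u$ (see \cite[Chapter~IV]{Te}) and $u_t+u$.

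\begin{Not}
The following conventions are used:
\begin{itemize}
\item $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$, $\|f\|_{\dot H^s}=\||\xi|^s\hat f\|_{L^2}$, and $\|f\|_{H^\sigma}=\|(1+|\xi|^2)^{\sigma/2}\hat f\|_{L^2}$ for $\sigma\in\R$;
\item for $\xi\neq0$ we write $\xi=\rho\xi'$ with $\rho=|\xi|$, and $D=(i\rho)^{-1}\partial_t$;
\item $X\lesssim Y$ means $X\leq CY$ with $C$ independent of $t$, of $\xi$ and of the solution, and $X\asymp Y$ means $X\lesssim Y\lesssim X$.
\end{itemize}
\end{Not}

\section{Estimates for the Fourier modes and asymptotic profile of the solution to \eqref{eq:CP}}\label{sec:modes}

By homogeneity, the equation $Q(\partial_t,i\xi)v=0$, which is satisfied by $v=\hat u(\cdot,\xi)$, reads
\begin{equation}\label{eq:ode}
\sum_{h=N}^m(i\rho)^h\,p_h(D)v=0.
\end{equation}
This equation makes sense for any chain and any $\rho>0$. We measure its solutions by
\[
[v]=\sum_{h=N}^{m-1}\rho^h\sum_{j=0}^h|D^jv|=\sum_{h=N}^{m-1}\sum_{j=0}^h\rho^{h-j}|\partial_t^jv|.
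\]

We view chains as points of the real vector space of tuples of polynomials with $\deg p_h\leq h$. They form an \emph{open} subset, because simple real roots remain real and move continuously under small real perturbations of the coefficients.

\begin{lemma}\label{lem:bounded}
Let $\mathcal K$ be a compact set of chains. There is $C>0$ such that, for every chain in $\mathcal K$ and every $\rho>0$, all solutions to \eqref{eq:ode} satisfy $[v](t)\leq C\,[v](0)$ for $t\geq0$.
\end{lemma}

\begin{lemma}\label{lem:shift}
Under Hypothesis~\ref{hyp}, there is $\eps>0$ such that, for every $\xi\neq0$, all solutions to $Q(\partial_t,i\xi)v=0$ satisfy
\[ [v](t)\lesssim e^{-\eps\min\{1,\rho^2\}t}\,[v](0),\qquad t\geq0. \]
\end{lemma}

\begin{lemma}\label{lem:point}
Under Hypothesis~\ref{hyp}, there is $\eps>0$ such that, for every integer $k\geq0$, the solution to \eqref{eq:CP} satisfies
\begin{align}
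\label{eq:high}
|\partial_t^k\hat u(t,\xi)|&\lesssim e^{-\eps t}\sum_{j=0}^{m-1}\rho^{k-j}|\hat u_j(\xi)|, && \rho\geq1,\\
\label{eq:low}
|\partial_t^k\hat u(t,\xi)|&\lesssim \sum_{j=0}^{m-1}\big(\rho^{k-j_*}e^{-\eps\rho^2t}+e^{-\eps t}\big)|\hat u_j(\xi)|, && 0<\rho\leq1.
\end{align}
\end{lemma}

\subsection*{The asymptotic profile}

Let $\beta_1,\ldots,\beta_N$ be the roots of $p_N=P_N(\cdot,\xi')$, and put
\[
\kappa_j=\frac{p_{N+1}(\beta_j)}{p_N'(\beta_j)},\qquad \Lambda_j=i\rho\beta_j+\rho^2\kappa_j.
\]
By strict interlacing, $p_{N+1}(\beta_j)$ and $p_N'(\beta_j)$ have opposite signs. Hence $\kappa_j\leq-c<0$ on the compact set $S^{n-1}$. We define
\[
\hat G(t,\xi)=\frac1{(i\rho)^{N-1}}\sum_{j=1}^N\frac{e^{\Lambda_jt}}{p_N'(\beta_j)},\qquad M=\sum_{h=N}^mc_h\int_{\R^n}u_{h-1}(x)\,dx.
\]
In the notation of \cite{DA}, $MG$ is $I_{m-2}v$ if $Q=Q_1$ and $I_{m-3}w$ if $Q=Q_2$, so the next statement is \cite[Theorem~3]{DA}. It plays no part in the proof of Theorem~\ref{thm:decay}.

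\begin{theorem}[D'Abbicco]\label{thm:asymp}
Under the assumptions of Theorem~\ref{thm:decay} with $q=1$,
\[
\big\|\partial_t^k\big(u(t,\cdot)-MG(t,\cdot)\big)\big\|_{\dot H^s}=o\big(t^{-\frac n4-\frac{k+s-(N-1)}2}\big)\qquad\text{as } t\to\infty.
\]
\end{theorem}

\section{An example from acoustics}\label{sec:example}

Both observations can be checked by hand on a third order model.

\begin{example}
After rescaling, the dissipative Moore--Gibson--Thompson equation is
\[ u_{ttt}-a^2\Delta u_t+u_{tt}-\Delta u=0,\qquad a>1. \]
Here $N=2$, $p_3=z^3-a^2z$ and $p_2=z^2-1$. If $v$ solves \eqref{eq:ode}, then $e^{\delta t}v$ solves \eqref{eq:ode} with
\[
\tilde p_3=z^3-\Big(a^2-\frac{2\delta-3\delta^2}{\rho^2}\Big)z,\qquad
\tilde p_2=(1-3\delta)z^2-\Big(1-a^2\delta+\frac{\delta^2-\delta^3}{\rho^2}\Big).
\]
This is still a chain when both $\delta$ and $\delta/\rho^2$ are small, which explains the rate $\delta=\eps\min\{1,\rho^2\}$.

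Now let $\rho\leq1$, and let $v$ have initial data $(0,0,1)$. Lemma~\ref{lem:shift} gives only $|v|\lesssim\rho^{-2}e^{-\delta t}$. However, the solution $w=v'+v$ has initial data $(0,1,0)$, so the same lemma gives $|w|\lesssim\rho^{-1}e^{-\delta t}$. This better bound passes to $v(t)=\int_0^te^{-(t-\tau)}w(\tau)\,d\tau$.
\end{example}

\section{Proofs of the estimates for the modes and of Theorems~\ref{thm:decay} and~\ref{thm:asymp}}\label{sec:proofs}

\subsection*{Proof of Lemmas~\ref{lem:bounded}, \ref{lem:shift} and~\ref{lem:point}}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Put $w_h=(i\rho)^hp_h(D)v$, so that $\sum_hw_h=0$. Fix $h$ with $N<h\leq m$. Let $a_1<\cdots<a_h$ be the roots of $p_h$, and let $\pi_j(z)=p_h(z)/(z-a_j)$. By Lagrange interpolation, the $\pi_j$ are a basis of the polynomials of degree less than $h$, and
\[
p_{h-1}=\sum_{j=1}^h\gamma_j\pi_j,\qquad \gamma_j=\frac{p_{h-1}(a_j)}{p_h'(a_j)}.
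\]
Here $\gamma_j>0$, since numerator and denominator both have the sign $(-1)^{h-j}$. Therefore
\[
E_h:=\rho^{2h-2}\sum_{j=1}^h\gamma_j|\pi_j(D)v|^2\asymp\rho^{2h-2}\sum_{j=0}^{h-1}|D^jv|^2,
\]
uniformly on $\mathcal K$, by continuity and compactness. From $\partial_t\pi_j(D)v=i\rho a_j\pi_j(D)v+i\rho\,p_h(D)v$ we get
\[
E_h'=2\rho^{2h-2}\,\Re\big(i\rho\,p_h(D)v\ \overline{p_{h-1}(D)v}\big)=2\,\Re(w_h\overline{w_{h-1}}).
\]
Let $E=E_m$ if $N=m-1$, and $E=E_m+E_{m-1}$ if $N=m-2$. In both cases $E\asymp[v]^2$ and
\[
E'=2\,\Re\Big(\overline{w_{m-1}}\sum_{h\neq m-1}w_h\Big)=-2|w_{m-1}|^2\leq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shift}]
The chains in Hypothesis~\ref{hyp} form a compact subset of the open set of all chains, so they have a compact neighborhood $\mathcal K$ consisting of chains. For $\eps\in(0,1]$, let $\delta=\eps\min\{1,\rho^2\}$ and $\eta=\delta/\rho$. Then
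\begin{equation}\label{eq:eta}
\eta\leq\eps,\qquad \eta\rho\leq\eps,\qquad \eta/\rho\leq\eps.
\end{equation}
Put $\tilde v=e^{\delta t}v$. Since $D^jv=e^{-\delta t}(D+i\eta)^j\tilde v$, we have $[v]\asymp e^{-\delta t}[\tilde v]$ and
\[ \sum_{h=N}^m(i\rho)^h\,p_h(D+i\eta)\tilde v=0. \]
By Taylor's formula, $p_h(z+i\eta)=p_h(z)+\eta R_h(z)+i\eta S_h(z)$, where $R_h$ and $S_h$ are real polynomials of degree less than $h$ with uniformly bounded coefficients. Each imaginary term becomes real when it is moved to a neighboring power of $i\rho$:
\[
(i\rho)^m\,i\eta S_m=(i\rho)^{m-1}(-\eta\rho\,S_m),\qquad (i\rho)^h\,i\eta S_h=(i\rho)^{h+1}\,\frac\eta\rho\,S_h\quad(N\leq h<m).
\]
Hence $\sum_{h=N}^m(i\rho)^h\tilde p_h(D)\tilde v=0$ for some real polynomials $\tilde p_h$ of degree at most $h$. By \eqref{eq:eta}, the coefficients of $\tilde p_h-p_h$ are $O(\eps)$, uniformly in $\xi\neq0$. We fix $\eps$ so small that $(\tilde p_N,\ldots,\tilde p_m)\in\mathcal K$ for all $\xi\neq0$. Then Lemma~\ref{lem:bounded} gives $[\tilde v](t)\lesssim[\tilde v](0)$, which is the claim.
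\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:point}]
Let $v=\hat u(\cdot,\xi)$. If $\rho\geq1$, then $[v]\asymp\rho^{m-1}\sum_{j<m}|D^jv|$. By \eqref{eq:ode}, $D^mv$, and hence each $D^kv$, is a combination of $v,\ldots,D^{m-1}v$ with bounded coefficients. So \eqref{eq:high} follows from Lemma~\ref{lem:shift}.

Now let $\rho\leq1$. The polynomial $g(\lambda)=\sum_{h=N}^mc_h\lambda^{h-N}$ has degree one or two and positive coefficients. After decreasing $\eps$, we may thus assume that its roots lie in $\Re\lambda<-2\eps$. A monomial $\lambda^j\xi^\alpha$ of $Q(\lambda,i\xi)$ with $\alpha\neq0$ has $|\alpha|\geq\max\{1,N-j\}=N-j_*$, so that
\[ Q(\lambda,i\xi)=\lambda^Ng(\lambda)+\sum_{j<m}O(\rho^{N-j_*})\,\lambda^j. \]
Consequently, the vector $U=(\rho^{-j_*}\partial_t^jv)_{0\leq j<m}$ solves the system $U'=AU$ given by
\begin{gather*}
U_j'=\rho\,U_{j+1}\quad(j<N-1),\qquad U_j'=U_{j+1}\quad(N-1\leq j<m-1),\\
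U_{m-1}'=-\sum_{h=N}^{m-1}c_hU_h+\sum_{j<m}O(\rho)\,U_j.
\end{gather*}
Thus $A=A_0+O(\rho)$, where $A_0$ is the direct sum of a zero block of size $N-1$ and the companion matrix of $\lambda g(\lambda)$. Since $A_0\,g(A_0)=0$, we obtain
\begin{equation}\label{eq:Ag}
\|g(A)\|\lesssim1,\qquad \|A\,g(A)\|\lesssim\rho.
\end{equation}

The function $w=g(\partial_t)^{k+1}\partial_t^kv$ also solves \eqref{eq:ode}. Its vector $W=(\rho^{-j_*}\partial_t^jw)_{0\leq j<m}$ satisfies
\[ W=g(A)\,(A\,g(A))^kU,\qquad W'=(A\,g(A))^{k+1}U. \]
Moreover, since $\min\{j,N\}=1+(j-1)_*$ for $j\geq1$,
\[
|w|\leq\rho^{-N}[w]\asymp\sum_{j<m}\rho^{-\min\{j,N\}}|\partial_t^jw|\lesssim|W|+\rho^{-1}|W'|.
\]
Lemma~\ref{lem:shift}, applied to $w$, and \eqref{eq:Ag} therefore give
\begin{equation}\label{eq:w}
|w(t)|\lesssim\rho^k\,e^{-\eps\rho^2t}\,|U(0)|\lesssim e^{-\eps\rho^2t}\sum_{j<m}\rho^{k-j_*}|\hat u_j|.
\end{equation}

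Finally, $y=\partial_t^kv$ solves $g(\partial_t)^{k+1}y=w$, where the operator does not depend on $\xi$. Its initial data are $O(\sum_j|\hat u_j|)$, because $Q(\lambda,i\xi)$ is monic with bounded coefficients. By Duhamel's formula,
\[
|y(t)|\lesssim e^{-2\eps t}\sum_{j<m}|\hat u_j|+\int_0^te^{-2\eps(t-\tau)}|w(\tau)|\,d\tau.
\]
Inserting \eqref{eq:w} and using $\int_0^te^{-2\eps(t-\tau)}e^{-\eps\rho^2\tau}d\tau\leq\eps^{-1}e^{-\eps\rho^2t}$, we get \eqref{eq:low}.
\end{proof}

\subsection*{Proof of Theorems~\ref{thm:decay} and~\ref{thm:asymp}}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
We multiply \eqref{eq:high} and \eqref{eq:low} by $\rho^s$ and take $L^2$ norms. The terms containing $e^{-\eps t}$ contribute at most $Ce^{-\eps t}\sum_j\|u_j\|_{H^{k+s-j}}$. For the other terms, let $\sigma=k+s-j_*$ and $1/r=1/q-1/2$. By \eqref{eq:range}, either $r=\infty$ and $\sigma\geq0$, or $r<\infty$ and $\sigma>-n/r$. In both cases $\rho^\sigma e^{-\eps\rho^2}\in L^r(\R^n)$. The H\"older and Hausdorff--Young inequalities, followed by a dilation, give
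\[
\big\|\rho^\sigma e^{-\eps\rho^2t}\hat u_j\big\|_{L^2(\rho\leq1)}\lesssim\big\|\rho^\sigma e^{-\eps\rho^2(1+t)}\big\|_{L^r}\|u_j\|_{L^q}\lesssim(1+t)^{-\frac n{2r}-\frac\sigma2}\|u_j\|_{L^q}.
\]
Summing over $j$, we obtain \eqref{eq:decay}.
\end{proof}

The profile $G$ is made of the first terms of the small roots of $Q(\lambda,i\xi)$, so these roots do appear in the next proof. Thanks to Lemma~\ref{lem:point}, they are needed only along one ray at a time.

\begin{proof}[Proof of Theorem~\ref{thm:asymp}]
In this proof, constants may depend on the data. Put $\sigma=k+s-(N-1)>-n/2$ and
\[
V=(i\rho)^{N-1}\hat u,\qquad Z=D^kV-M\sum_{j=1}^N\Big(\frac{\Lambda_j}{i\rho}\Big)^k\frac{e^{\Lambda_jt}}{p_N'(\beta_j)}.
\]
We have to show that $\|\rho^\sigma Z\|_{L^2}=o(t^{-n/4-\sigma/2})$. By \eqref{eq:high} and $\kappa_j\leq-c$, the region $\rho\geq1$ gives an exponentially small contribution. For $\rho\leq1$, since the $\hat u_j$ are bounded, \eqref{eq:low} yields
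\begin{equation}\label{eq:V}
|D^hV|\lesssim e^{-\eps\rho^2t}+\rho^{N-1-h}e^{-\eps t},\qquad h=0,1,2,\ldots
\end{equation}
Hence $\rho^\sigma|Z|\lesssim\rho^\sigma\min\{|Z|,e^{-c'\rho^2t}\}+e^{-\eps t}$ there, with $c'=\min\{c,\eps\}$. By the substitution $\xi=\zeta/\sqrt t$ and dominated convergence, it suffices to prove that $Z(t,\zeta/\sqrt t)\to0$ for each $\zeta\neq0$. So we fix $\xi'$ and $\rho^2t>0$, and let $\rho\to0$. In this limit, each $D^hV(t)$ stays bounded, by \eqref{eq:V}.

The polynomial $F(z)=\sum_h(i\rho)^{h-N}p_h(z)=(i\rho)^{-N}Q(i\rho z,i\xi)$ equals $p_N$ at $\rho=0$. By the implicit function theorem, it has roots $z_j=\beta_j-i\rho\kappa_j+O(\rho^2)$, $1\leq j\leq N$; this recovers the expansion in \cite[Lemma~2.1]{DA}. In particular, $i\rho z_jt=\Lambda_jt+o(1)$.

Let $F_j(z)=F(z)/(z-z_j)$ and $Y_j=F_j(D)V$. Since $F(D)V=0$, we have $DY_j=z_jY_j$. Moreover, $Y_j=T_j(\partial_t)\hat u$, where
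\[
T_j(\lambda)=\frac{Q(\lambda,i\xi)}{\lambda-i\rho z_j}\longrightarrow\frac{Q(\lambda,0)}\lambda=\sum_{h=N}^mc_h\lambda^{h-1}
\]
coefficientwise. The Fourier transforms of the data are continuous, so $Y_j(0)\to M$, and
\[
F_j(D)D^kV(t)=z_j^k\,e^{i\rho z_jt}\,Y_j(0)=M\beta_j^k\,e^{\Lambda_jt}+o(1).
\]
We divide by $p_N'(\beta_j)$ and sum over $j$. Since $F_j\to p_N/(z-\beta_j)$, Lagrange interpolation shows that $\sum_jF_j/p_N'(\beta_j)\to1$ coefficientwise. As the $D^hV(t)$ are bounded, we find
\[
D^kV(t)=M\sum_{j=1}^N\frac{\beta_j^k\,e^{\Lambda_jt}}{p_N'(\beta_j)}+o(1).
\]
Because $\Lambda_j/(i\rho)\to\beta_j$, this means that $Z\to0$.
\end{proof}

\end{document}
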